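\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\title{A short proof of the upper bound for the cohomology\\
of lattices in ${\rm SL}(2,\mathbb{C})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\mathcal T}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\maketitle

\begin{abstract}
Finis, Grunewald and Tirao deduced from the invariant trace formula that
$\dim H^1(\G,\Sym^n\otimes\overline{\Sym}{}^n)=O(n^2/\log n)$ for every lattice
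$\G$ in $\SL(2,\C)$. The optimal bound $O(n)$ was later obtained by Fu and by
Guerrero S\'anchez and Souza from the theory of completed enveloping algebras.
We give a short proof of the optimal bound, for all lattices, which uses neither
theory. It rests on Taylor's formula, the Leibniz rule and the ultrametric
inequality, applied to a $p$-adic measure acting on polynomials in two variables.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Given a lattice in a semisimple Lie group, one would like to know how its
cohomology with coefficients in a finite-dimensional representation grows with the
highest weight. For Fuchsian groups an Euler characteristic computation gives the
answer. The first case in which this method yields no information is that of a
lattice $\G\subseteq\SL(2,\C)$, that is, a discrete subgroup of finite covolume.
Here the coefficient modules are
\[
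E_{n,m}=\Sym^n\otimes\,\overline{\Sym}{}^m \qquad (n,m\ge 0),
\]
with $\SL(2,\C)$ acting on the second factor through complex conjugation.
For $n\ne m$ a classical vanishing theorem shows that $H^1(\G,E_{n,m})$ is
accounted for by the cusps. The difficult case is that of the modules
$E_n=E_{n,n}$. Counting generators gives $\dim H^1(\G,E_n)=O(n^2)$, and the
problem is to do better.

\subsection{Results}\label{resu}

We prove the following statement. The lattice need not be arithmetic, cocompact or
torsion-free.

\begin{theorem}\label{main}
For every lattice $\G\subseteq\SL(2,\C)$ there is a constant $C$ such that
\[
\dim H^1(\G,E_{n,m})\le C\,(n+m+1)\qquad\text{for all } n,m\ge 0.
\]
\end{theorem}

The case $n=m$ contains the general upper bound of Finis, Grunewald and Tirao
\cite[Theorem 1.1]{FGT}:

\begin{corollary}\label{cor}
For every lattice $\G\subseteq\SL(2,\C)$ we have $\dim H^1(\G,E_n)=O(n)$, and in
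particular $\dim H^1(\G,E_n)=O(n^2/\log n)$, as $n\to\infty$.
\end{corollary}

Linear growth does occur, by the base change lower bounds for the Bianchi groups in
\cite{FGT}. We do not treat those lower bounds, nor the estimates of \cite{FGT}
for varying level or for multiplicities of non-cohomological representations.

The proof runs as follows. A subgroup of finite index of $\G$ embeds in a compact
$p$-adic group $G$. A non-zero measure on $G$ acts on polynomials as a
differential operator, and a comparison of $p$-adic absolute values shows that its
kernel in bidegree $(n,m)$ has dimension $O(n+m+1)$. Gaussian elimination then gives
\[
\dim H^1(\G,E_{n,m})=b\,(n+1)(m+1)+O(n+m+1)
\]
with \emph{one and the same} integer $b$ for all $(n,m)$. The vanishing theorem off
the diagonal forces $b=0$.

\subsection{Earlier work}\label{earlier}

The proof in \cite{FGT} converts the dimension into a multiplicity in
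$L^2(\G\backslash\SL(2,\C))$. This is estimated by Hoffmann's invariant trace
formula \cite{Ho}, which requires control of weighted orbital integrals and of the
scattering determinant. For Bianchi groups, Marshall \cite{Ma} and Hu \cite{Hu}
lowered the exponent to $5/3+\varepsilon$ and $3/2+\varepsilon$. They used completed
homology, following Calegari and Emerton \cite{CE}. Fu \cite{Fu} reached the
exponent $1$ by means of the microlocalisation of Ardakov and Wadsley \cite{AW13}
and the structure theory of completed enveloping algebras. Taking Fu's estimate as
an input, Guerrero S\'anchez and Souza \cite{GS} removed the arithmeticity
assumption and identified the leading coefficient with an $\ell^2$-Betti number.

Theorem \ref{main} is therefore known, and our contribution is the proof.
The reduction to a single element of an Iwasawa algebra follows \cite{GS}, where
it is traced back to Farkas and Linnell \cite{FL}. The idea of reading off the
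leading coefficient from a vanishing theorem also appears in \cite{GS}. The use of
compactness of the space of $p$-adic weights is Fu's. Lemma \ref{faithful} is a
version of the faithfulness theorems of Ardakov--Wadsley \cite{AW14} and Fu
\cite{Fu}, and multiplication of measures by locally constant functions is already
a tool in \cite{AW14}. What is new, as far as we know, are the direct proofs of
Lemmas \ref{faithful} and \ref{kernel}. They replace all the enveloping algebra
theory, which is the bulk of the earlier argument.

Beyond standard facts we quote three classical results, stated in Section
\ref{prelim}. None of them is about the cohomology of the modules $E_n$, and
nothing from \cite{FGT,Fu,GS,AW13,AW14} is used in the proof.

\section{Preliminaries}\label{prelim}

This section collects the material that we take from the literature. Throughout,
$\N=\{0,1,2,\dots\}$.

\subsection{Group cohomology}\label{cohom}

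Lattices in $\SL(2,\C)$ are finitely presented. Fix generators
$\gamma_1,\dots,\gamma_t$ of $\G$ and finitely many defining relations, and let $E$
be a finite-dimensional representation of $\G$. A cocycle $\G\to E$ is determined
by its values on the generators. The relations say that the column of these values
is killed by a matrix $J$ over $\Z[\G]$, the matrix of Fox derivatives, which does
not depend on $E$. The coboundaries form the image of the column $B$ with entries
$\gamma_i-1$. Hence
\begin{equation}\label{fox}
\dim H^1(\G,E)=t\dim E-\rk_E J-\rk_E B,
\end{equation}
where $\rk_E$ denotes the rank of the linear map induced between powers of $E$.

If $\G$ is torsion-free, the manifold $\G\backslash\mathbb H^3$ has finitely many
cusps. Their fundamental groups $\G_1,\dots,\G_\kappa\subseteq\G$ are isomorphic to
$\Z^2$, and $\kappa=0$ in the cocompact case. The following theorem goes back to
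Matsushima--Murakami \cite{MM} and Raghunathan \cite{Ra}. See
\cite[Appendix B]{Po} or \cite[Section 8]{Pf} for manifolds with cusps, and also
\cite[Chapter VII]{BW} for compact ones.

\begin{theorem}\label{vanish}
Let $\G\subseteq\SL(2,\C)$ be a torsion-free lattice. For $n\neq m$ the restriction map
$H^1(\G,E_{n,m})\to\bigoplus_{i=1}^{\kappa}H^1(\G_i,E_{n,m})$ is injective.
\end{theorem}

We need this only for $m=2n$ with $n$ large. In that range it is a crude Bochner
estimate, which we recall for convenience. Let $X_1,X_2,X_3$ be a basis of
$\mathfrak{su}(2)$ with $[X_j,X_{j+1}]=2X_{j+2}$ (indices modulo $3$). Let
$Y_j=\sqrt{-1}\,X_j\in\mathfrak{sl}(2,\C)$, and let $\rho$ be the action on
$E_{n,m}$. By the Matsushima--Murakami formula and the Andreotti--Vesentini criterion
(see \cite[Section 2]{MP}), compactly supported closed $1$-forms are exact as soon as
the hermitian operator
\[
(H\alpha)_i=\sum_j\rho(Y_j)^2\alpha_i+\sum_j\rho([Y_i,Y_j])\,\alpha_j
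\]
on $E_{n,m}^3$ is positive definite. On the ${\rm SU}(2)$-type $\Sym^k$, where
$k\le n+m$, the first sum is the scalar
$2n(n+2)+2m(m+2)-k(k+2)\ge (n-m)^2+2(n+m)$. The second sum has norm at most
$4(n+m)$, since $\|\rho(X_j)\|=n+m$. Thus $H\ge n^2-6n$ for $m=2n$.

\subsection{$p$-adic groups and measures}\label{padic}

The passage from $\C$ to $\Q_p$ is provided by Cassels' embedding theorem \cite{Ca}.

\begin{theorem}\label{cassels}
Let $L$ be a finitely generated extension of $\Q$ and $S\subset L$ a finite set.
For infinitely many primes $p$ there is an embedding $L\to\Q_p$ mapping $S$ into $\Z_p$.
\end{theorem}

For an odd prime $p$ put
\[
G_1=\{g\in\SL(2,\Z_p)\mid g\equiv 1 \bmod p\},\qquad G=G_1\times G_1 .
\]
This is a uniform pro-$p$ group, and in particular it is torsion-free. Let
$\Lambda=\Z_p[[G]]$ be the ring of $\Z_p$-valued measures on $G$ under convolution.
It contains $\Z[G]$. A continuous function $\varphi$ from $G$ to a $p$-adic Banach space
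can be integrated against $\mu\in\Lambda$, and
$\|\int\varphi\,d\mu\|\le\sup\|\varphi\|$. A continuous finite-dimensional $p$-adic
representation of $G$ is a $\Lambda$-module via $\mu v=\int gv\,d\mu(g)$. We need one
theorem of Lazard \cite{La}, for which see \cite[Corollary 7.25]{DDMS}.

\begin{theorem}\label{lazard}
The ring $\Lambda$ is left Noetherian and has no zero divisors.
\end{theorem}

Consequently $\Lambda$ satisfies the Ore condition:
\begin{equation}\label{ore}
\text{for $\alpha,\beta\in\Lambda$ with $\alpha\ne0$ there are $x,y\in\Lambda$ with
$x\neq 0$ and $x\beta=y\alpha$.}
\end{equation}
Indeed, otherwise $\sum_{i\ge0}\Lambda\beta\alpha^i$ would be an infinite direct sum of
non-zero left ideals.

\section{Measures acting on polynomials}\label{measures}

In this section we determine, up to a linear error, the rank of a matrix over
$\Lambda$ on the algebraic representations of $G$. Lattices play no role here.

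\subsection{Notation and statement}

Let $\T$ be the ring of power series in $z=(z_1,z_2)$ over $\Z_p$ whose
coefficients tend to $0$. Let $\|\varphi\|$ be the largest absolute value of a
coefficient of $\varphi$. For $k\in\N^2$ we use the multi-index notation $z^k$, $k!$,
$\partial^k$. Elements of $\T$ can be evaluated at all $u\in\C_p^2$ with
$|u_1|,|u_2|\le1$, and
\begin{equation}\label{cauchy}
|\partial^k\varphi(u)|\le\|\varphi\|.
\end{equation}
An element of $\T\otimes\Q_p$ which vanishes on a non-empty open subset of
$X=\Z_p^2$ is zero.

For $g=(g_1,g_2)\in G$ with
$g_\nu=\left(\begin{smallmatrix}a_\nu&b_\nu\\c_\nu&d_\nu\end{smallmatrix}\right)$
and for $s\in\Z_p^2$ set
\[
zg=\left(\frac{a_1z_1+c_1}{b_1z_1+d_1},\frac{a_2z_2+c_2}{b_2z_2+d_2}\right),\qquad
j_s(g,z)=(b_1z_1+d_1)^{s_1}(b_2z_2+d_2)^{s_2}.
\]
The powers are defined by the binomial series, since $b_\nu z_\nu+d_\nu\in1+p\T$.
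Thus $j_s(g,z)\in1+p\T$, and both components of $zg-z$ lie in $p\T$. These elements
of $\T$ depend continuously on $(g,s)$. For $z,w\in X$, the congruence
$z\equiv w \bmod p^r$ implies $zg\equiv wg\bmod p^r$.

Let $V_{n,m}$ be the space of polynomials over $\C_p$ of degree at most $n$ in $z_1$
and at most $m$ in $z_2$, with the action
\[
(gf)(z)=j_{(n,m)}(g,z)\,f(zg).
\]
This is the representation $\Sym^n\otimes\Sym^m$ of $G_1\times G_1$, written in
inhomogeneous coordinates.

\begin{theorem}\label{rank}
For every matrix $A$ over $\Lambda$ there is an integer $r$ such that
\[
\rk_{V_{n,m}}A=r\,(n+1)(m+1)+O(n+m+1)
\]
for all $n,m\ge0$. The implied constant depends only on $A$.
\end{theorem}

\subsection{The kernel of a single measure}

We need two lemmas. The first says that there is no $p$-adic weight at which a
non-zero measure acts as zero.

\begin{lemma}\label{faithful}
Let $s\in\Z_p^2$ and $\mu\in\Lambda$. Suppose that
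\begin{equation}\label{zero}
\int_G j_s(g,z)\,F(zg)\,d\mu(g)=0
\end{equation}
for all $z\in X$ and all $F\in\Q_p[z_1,z_2]$. Then $\mu=0$.
\end{lemma}

\begin{proof}
Let $I$ be the additive group of all $\mu\in\Lambda$ satisfying the hypothesis.
Polynomials are uniformly dense in the continuous functions $X\to\Q_p$, so for
$\mu\in I$ the identity (\ref{zero}) holds for all continuous $F$.

Let $\mu\in I$ and $w\in X$, and let $\chi:X\to\Z_p$ be constant on the cosets of
$p^rX$ for some $r$. For a polynomial $F$ consider
\[
\Phi(z)=\int_G j_s(g,z)\,F(zg)\,\chi(wg)\,d\mu(g)\ \in\ \T\otimes\Q_p .
\]
If $z\in w+p^rX$, then $\chi(wg)=\chi(zg)$ for all $g$. So $\Phi(z)=0$ by
(\ref{zero}) for the function $F\chi$. Hence $\Phi$ vanishes identically. This means
that $I$ is stable under pointwise multiplication by the functions $g\mapsto\chi(wg)$.

Now take $w_i=(i,i)$ for $i=0,1,2$. A M\"obius transformation is determined by its
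values at three points, and $-1\notin G_1$. Therefore $g\mapsto(w_0g,w_1g,w_2g)$ is
a continuous injection of the compact group $G$ into $X^3$, and so a homeomorphism onto
its image. It follows that every locally constant $\varphi:G\to\Z_p$ is a finite sum of
products $\chi_0(w_0g)\chi_1(w_1g)\chi_2(w_2g)$ with locally constant $\chi_i$.
Thus $\varphi\mu\in I$. Taking $F=1$ and $z=0$ we get
$\int\varphi(g)j_s(g,0)\,d\mu(g)=0$ for all such $\varphi$. So the measure
$j_s(\cdot,0)\mu$ is zero, and since $j_s(\cdot,0)$ takes values in $\Z_p^\times$, so is $\mu$.
\end{proof}

The second lemma is the central estimate. Its proof is a dominant term argument of
the kind familiar from Strassmann's theorem.

\begin{lemma}\label{kernel}
For every non-zero $\mu\in\Lambda$ there is a constant $D$ such that, for all
$n,m\ge 0$, the kernel of $\mu$ on $V_{n,m}$ has dimension at most $D(n+m+1)$.
\end{lemma}

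\begin{proof}
For $k\in\N^2$ and $s\in\Z_p^2$ put
\[
C_{k,s}(z)=\frac1{k!}\int_G j_s(g,z)\,(zg-z)^k\,d\mu(g).
\]
Since $p$ is odd, we have
\begin{equation}\label{decay}
\|C_{k,s}\|\le\bigl|p^{k_1+k_2}/k!\bigr|\le p^{-(k_1+k_2)/2}.
\end{equation}
For every polynomial $f$, Taylor's formula gives the finite expansion
\begin{equation}\label{taylor}
\int_G j_s(g,z)\,f(zg)\,d\mu(g)=\sum_k C_{k,s}\,\partial^kf .
\end{equation}
Let $M(s)=\max_k\|C_{k,s}\|$. Each $C_{k,s}$ is continuous in $s$, so $M$ is
continuous by (\ref{decay}). By (\ref{taylor}) and Lemma \ref{faithful} it has no
zeros. It therefore has a positive minimum on the compact space $\Z_p^2$. By
(\ref{decay}) there is then a number $D$, independent of $s$, with
\[
\|C_{k,s}\|<M(s)\qquad\text{whenever } k_1+k_2>D .
\]

Now fix $s=(n,m)$ and omit it from the notation. Order $\N^2$ lexicographically,
and let $e$ be the \emph{largest} index with $\|C_e\|=M$. Then $e_1+e_2\le D$. Choose
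$u\in\C_p^2$ with $|u_1|,|u_2|\le1$ and $|C_e(u)|=M$. Such a point exists: scaled to
norm one, $C_e$ reduces modulo $p$ to a non-zero polynomial, and we may lift any
point of $\overline{\F}_p^{\,2}$ at which that polynomial does not vanish.

Let $f\in V_{n,m}$ be non-zero with $\mu f=0$. Put $N=\max_l|\partial^lf(u)|>0$, and
let $l$ be the \emph{smallest} index at which this maximum is attained. We claim that
$l_1<e_1$ or $l_2<e_2$. Otherwise $l=e+i$ with $i\in\N^2$. Apply $\partial^i$ to
(\ref{taylor}), whose left side is $\mu f=0$, and evaluate at $u$:
\[
0=\sum_k\ \sum_{h_1\le i_1,\ h_2\le i_2}\binom ih\,
\partial^hC_k(u)\ \partial^{k+i-h}f(u).
\]
The term with $(k,h)=(e,0)$ has absolute value $MN$. By (\ref{cauchy}), all other
terms are strictly smaller:
\begin{itemize}
\item if $k>e$, then $|\partial^hC_k(u)|\le\|C_k\|<M$;
\item if $k\le e$ and $(k,h)\ne(e,0)$, then $k+i-h<l$, so that $|\partial^{k+i-h}f(u)|<N$.
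\end{itemize}
This contradicts the ultrametric inequality and proves the claim.

Hence the linear forms $f\mapsto\partial^lf(u)$, where $l_1\le n$, $l_2\le m$ and
either $l_1<e_1$ or $l_2<e_2$, have no common non-trivial zero on the kernel of $\mu$.
Their number is at most $e_1(m+1)+e_2(n+1)\le D(n+m+1)$.
\end{proof}

\subsection{The rank of a matrix}

\begin{proof}[Proof of Theorem \ref{rank}]
Write $V=V_{n,m}$ and $\rk=\rk_V$. We use induction on the number of rows of $A$.
If $A$ is zero or empty, take $r=0$. Otherwise permute the rows and columns so that
the first column is $(\alpha,\beta_2,\dots,\beta_q)$ with $\alpha\ne0$. By (\ref{ore})
choose $x_i\neq0$ and $y_i$ with $x_i\beta_i=y_i\alpha$. For $i\ge2$, replace the $i$-th row by
$x_i$ times itself minus $y_i$ times the first row. This gives
\[
PA=\begin{pmatrix}\alpha&*\\0&A'\end{pmatrix},
\]
where $P$ is lower triangular with diagonal entries $1,x_2,\dots,x_q$. None of these
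choices depends on $(n,m)$.

The kernel of $P$ on $V^q$ has dimension at most $\sum_i\dim\ker x_i$. By Lemma
\ref{kernel}, therefore, $\rk A=\rk PA+O(n+m+1)$. Moreover
\[
\rk\alpha+\rk A'\le\rk PA\le\dim V+\rk A',
\]
and $\rk\alpha=\dim V+O(n+m+1)$ by the same lemma. Hence
$\rk A=\dim V+\rk A'+O(n+m+1)$, and the induction hypothesis applies to $A'$.
\end{proof}

\section{Upper bounds for the dimension of $H^1$}\label{upper}

We now return to a lattice $\G\subseteq\SL(2,\C)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ consist of the matrix entries of a finite generating set of $\G$ and their
complex conjugates, and let $L=\Q(S)$. By Theorem \ref{cassels} there are an odd
prime $p$ and an embedding $\iota:L\to\Q_p$ with $\iota(S)\subset\Z_p$. We obtain an
injective homomorphism
\[
\G\to\SL(2,\Z_p)\times\SL(2,\Z_p),\qquad\gamma\mapsto(\iota(\gamma),\iota(\bar\gamma)).
\]
The preimage of $G$ has finite index in $\G$. In characteristic zero, restriction to a
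subgroup of finite index is injective on cohomology. So we may assume that
$\G\subseteq G$, and then $\G$ is torsion-free.

The $\G$-modules $E_{n,m}$ and $V_{n,m}$ arise from one module over $L$, by extending
scalars along $L\subset\C$ and along $\iota$ respectively. A matrix over
$\Z[\G]\subset\Lambda$ therefore has the same rank on both. Applying Theorem
\ref{rank} to the matrices $J$ and $B$ in (\ref{fox}), we find an integer $b$ with
\begin{equation}\label{asym}
\dim H^1(\G,E_{n,m})=b\,(n+1)(m+1)+O(n+m+1)\qquad\text{for all } n,m\ge0 .
\end{equation}

It remains to show that $b=0$. Let $\gamma$ be a member of a basis of a cusp group
$\G_i\simeq\Z^2$, and write $E=E_{n,m}$. The inflation--restriction sequence for
$\langle\gamma\rangle\subset\G_i$ gives
\[
\dim H^1(\G_i,E)\le\dim H^1(\G_i/\langle\gamma\rangle,E^\gamma)
+\dim H^1(\langle\gamma\rangle,E)\le2\dim E^\gamma .
\]
This is $O(n+m+1)$, by Lemma \ref{kernel} for $\mu=\gamma-1$. Theorem \ref{vanish}
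now shows that $\dim H^1(\G,E_{n,2n})=O(n)$ as $n\to\infty$. Comparison with
(\ref{asym}) yields $b=0$, and then (\ref{asym}) is the assertion of the theorem.
\end{proof}

\end{document}
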